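# Knotted symplectic embeddings without symplectic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutt and Usher proved that many toric domains in $\mathbb R^4$ admit knotted symplectic embeddings into their own dilates. Their proof uses filtered $S^1$-equivariant symplectic homology and embedding theorems based on Seiberg–Witten theory. We give a short proof that uses neither. Our embeddings are lifts of area-preserving maps of the two-sphere. The only rigidity input is the classical fact that the smallest area of a product torus is a symplectic invariant. The proof also covers all polydisks and all complex $\ell^p$ balls with $p\neq2$.

## 1. Introduction

On $\mathbb C^2$ put $x=\pi|z_1|^2$ and $y=\pi|z_2|^2$. A *toric domain* is a set $X=\{(x,y)\in\Omega\}$, where $\Omega\subset[0,\infty)^2$ is the closure of a bounded open set. It is *convex* if $\{(\pm x,\pm y):(x,y)\in\Omega\}$ is convex, and *concave* if $[0,\infty)^2\setminus\Omega$ is convex. Write
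$$B^4(c)=\{x+y\le c\},\qquad P(a,b)=\{x\le a,\ y\le b\},\qquad \alpha X=\{\sqrt\alpha\,z:z\in X\},$$
and let $X^\circ$ be the interior of $X$.

Following [GU], a symplectic embedding $\phi:X\to\alpha X^\circ$ is *knotted* if there is no symplectomorphism $\Psi$ of $\alpha X^\circ$ with $\Psi(X)=\phi(X)$. Here $\Psi$ need not be compactly supported or isotopic to the identity.

**Main Theorem.** *Let $X\subset\mathbb C^2$ be one of the following:*

- *(i) a convex toric domain with $B^4(c)\subsetneq X\subset P(c,c)$ for some $c>0$;*
- *(ii) a concave toric domain with $\{\min(2x+y,\,x+2y)\le c\}\subset X\subsetneq B^4(c)$ for some $c>0$;*
- *(iii) a complex $\ell^p$ ball $\{|z_1|^p+|z_2|^p\le R^p\}$ with $0<p<\infty$ and $p\ne2$;*
- *(iv) any polydisk $P(a,b)$.*

*Then there exist $\alpha>1$ and a knotted embedding $X\to\alpha X^\circ$.*

### Previous results

Gutt and Usher [GU, Theorem 1.8] proved this under the restrictions $p>\log9/\log6$ in (iii) and $a\le b<2a$ in (iv). They left open whether the latter bound is sharp.

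Their embeddings come from theorems of McDuff [M] and Cristofaro-Gardiner [CG], which rest on Taubes–Seiberg–Witten theory. Their obstruction uses filtered positive $S^1$-equivariant symplectic homology, its transfer maps, a chain-level model, and an extension of the theory to open sets. For certain domains close to a cube they also give an explicit embedding. They observe that for the cube a Lagrangian torus detects a weaker form of knottedness, but that this argument does not seem to give the strong form [GU, §3.2].

Non-isotopic embeddings of polydisks go back to Floer, Hofer and Wysocki [FHW]. Usher [U] developed the homological method further. Lagrangian tori have been used for related knotting problems by Dimitroglou Rizell [D], by Hind and Zhang [HZ], and by Brendel, Mikhalkin and Schlenk [BMS]. I know of no proof of the full Gutt–Usher theorem other than the original one.

### What is new

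We replace both halves of the original proof, in three steps.

1. A rescaling argument turns an arbitrary symplectomorphism $\Psi$ of $\alpha X^\circ$ into an isotopy (§3). So obstructions to isotopy suffice to prove knottedness in the strong sense.
2. In two situations, the map exchanging the coordinate axes is not isotopic to the inclusion. Both follow by comparing two product tori in $\mathbb C^3$ (§4).
3. We choose $\phi$ so that, after composing with $\phi$, a linear rotation provides such an isotopy (§§5–7).

The same argument removes the restrictions in (iii) and (iv). In particular, the bound $b<2a$ is not sharp. We use no result of [GU]. We do not address its auxiliary estimates on the distance to ellipsoids or its higher-dimensional results.

The individual techniques are classical. Step 1 is a form of Alexander's trick. Step 2 uses the lifting trick of Abreu and Macarini [AM], in the way Brendel [B] uses it for toric fibres. The nested discs in Step 3 are in the spirit of Traynor [T] and Schlenk [S].

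## 2. Notation and tools

Put $r=x+y$ and, away from the origin, $t=y/r\in[0,1]$. The value $t(z)$ depends only on $[z]\in\mathbb CP^1$. For a continuous function $f:[0,1]\to(0,\infty)$ let
$$X_f=\{r\le f(t)\},\qquad\text{so that}\qquad \alpha X_f^\circ=\{r<\alpha f(t)\}.$$
Both sets are understood to contain the origin.

For $0\le\theta\le\pi/2$ define the unitary map
$$A_\theta(z_1,z_2)=(z_1\cos\theta+z_2\sin\theta,\ -z_1\sin\theta+z_2\cos\theta).$$
The map $\sigma=A_{\pi/2}$ exchanges $x$ and $y$. Let
$$\gamma=\{[\cos\theta:\sin\theta]:0\le\theta\le\pi/2\}\subset\mathbb CP^1 .$$
This is a meridian joining the poles $t=0$ and $t=1$. We also write
$$Z(R)=\{x<R\},\qquad E_m=\{2x+y<m\}.$$

An *isotopy* is a smooth path of symplectic embeddings. We write "$g_0\simeq g_1$ in $V$" if there is an isotopy from $g_0$ to $g_1$ with all images in $V$. The group $\operatorname{Ham}(V)$ consists of the time-one maps of compactly supported time-dependent Hamiltonians on $V$.

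For $a_i>0$, let $T(a_1,\dots,a_n)=\{\pi|z_i|^2=a_i\text{ for all }i\}\subset\mathbb C^n$. Our one rigidity input is the following part of [C1, Theorem A].

**Fact.** *If an element of $\operatorname{Ham}(\mathbb C^3)$ maps $T(a_1,a_2,a_3)$ onto $T(b_1,b_2,b_3)$, then $\min a_i=\min b_i$.*

Indeed, $\min a_i$ is the displacement energy of the torus; see [C2] and [CS, §2].

We also use three standard soft tools; see [MS] for background.

**(E) Isotopy extension.** Let $g_\tau:O\to\mathbb C^2$ be an isotopy of a simply connected open set $O$. Let $K\subset O$ be compact, and let $V$ be an open set containing every $g_\tau(K)$. Then some $F\in\operatorname{Ham}(V)$ satisfies $Fg_0=g_1$ on $K$. To see this, cut off the Hamiltonian that generates $g_\tau$.

**(R) Reduction.** Let $N\subset\mathbb C^n$ be a hypersurface and $\Lambda:N\to(M,\omega_M)$ a circle bundle over a symplectic manifold, with $\Lambda^*\omega_M=\omega|_N$. If $\widetilde H|_N=H\circ\Lambda$, then the Hamiltonian vector field of $\widetilde H$ is tangent to $N$ and projects to that of $H$. Tangency holds because $d\widetilde H$ vanishes on $\ker d\Lambda=(TN)^\omega$.

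**(M) Moser's theorem for discs.** Let $S$ be a sphere or an open disc with an area form. Any two smooth closed discs of equal area in $S$ are related by an element of $\operatorname{Ham}(S)$.

## 3. From unknottedness to isotopy

For a symplectic map $F$ and $\lambda>0$, put
$$F^\lambda(z)=\sqrt\lambda\,F(z/\sqrt\lambda).$$
If $F$ is a symplectomorphism of $O$, then $F^\lambda$ is a symplectomorphism of $\lambda O$.

**Lemma 1.** *Let $X=X_f$, $W=X^\circ$ and $U=\alpha W$, where $\alpha>1$. Suppose that $\phi:X\to U$ is unknotted. Then there are symplectomorphisms $\chi$ of $W$ and $\Theta$ of $U$ such that*
$$\phi|_W\simeq\chi\simeq\Theta|_W\quad\text{in }U.$$

*Proof.* Let $\Psi$ be a symplectomorphism of $U$ with $\Psi(X)=\phi(X)$. Taking interiors shows that $\kappa=\Psi^{-1}\phi|_W$ is a symplectomorphism of $W$.

For $1/\alpha\le\lambda\le1$ we have $W\subset\lambda U\subset U$. So the maps $\Psi^\lambda\kappa:W\to U$ form an isotopy between $\phi|_W$ and $\chi:=\Psi^{1/\alpha}\kappa$, which is a symplectomorphism of $W$.

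For $1\le\lambda\le\alpha$ we have $W\subset\lambda W\subset U$. So the maps $\chi^\lambda|_W:W\to U$ form an isotopy from $\chi$ to $\Theta|_W$, where $\Theta:=\chi^\alpha$. ∎

## 4. The obstruction

**Lemma 2.** *Let $\ell(x,y)=n_1x+n_2y+e$ with $n_1,n_2\in\mathbb Z$ and $e\in\mathbb R$, and let $V=\{\ell>0\}\subset\mathbb C^2$. If some $F\in\operatorname{Ham}(V)$ maps $T(a,b)\subset V$ onto $T(b,a)$, then*
$$\min\{a,b,\ell(a,b)\}=\min\{a,b,\ell(b,a)\}.$$

*Proof.* Let $N=\{\pi|z_3|^2=\ell(x,y)>0\}\subset\mathbb C^3$. Define a circle bundle $\Lambda:N\to V$ by
$$\Lambda(z_1,z_2,z_3)=(\zeta^{n_1}z_1,\ \zeta^{n_2}z_2),\qquad\zeta=z_3/|z_3|.$$
With $\vartheta_i=\arg(z_i)/2\pi$ we have
$$\omega|_N=dx\wedge d(\vartheta_1+n_1\vartheta_3)+dy\wedge d(\vartheta_2+n_2\vartheta_3)=\Lambda^*\omega .$$
This holds where $z_1z_2\ne0$, and hence $\omega|_N=\Lambda^*\omega$ everywhere.

Let $H_\tau$ generate $F$. The Hamiltonian $H_\tau\circ\Lambda$ has compact support in $N$, so it extends to a compactly supported Hamiltonian on $\mathbb C^3$. By (R), the time-one map of the extension preserves $N$ and covers $F$. It therefore maps $\Lambda^{-1}T(a,b)=T(a,b,\ell(a,b))$ onto $T(b,a,\ell(b,a))$. Now apply the Fact. ∎

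We combine this with the observation that
$$\min\{a,b,a-d\}\ne\min\{a,b,b-d\}\qquad\text{if }a\ne b\text{ and }d>0.\tag{1}$$
Part (a) of the next proposition generalizes the result of [FHW] on polydisks.

**Proposition 3.**

*(a) If $R<\max f$, there is no isotopy of embeddings $X_f^\circ\to Z(R)$ from the inclusion to $\sigma$.*

*(b) If $m>\min f$, there is no isotopy of embeddings $E_m\to X_f^\circ$ from the inclusion to $\sigma$.*

*Proof.* (a) Suppose there is such an isotopy. Choose $T(a,b)\subset X_f^\circ$ with $a\neq b$ and $d:=a+b-R>0$. By (E), an element of $\operatorname{Ham}(Z(R))$ maps $T(a,b)$ onto $T(b,a)$. For $\ell=R-x$ we have $\ell(a,b)=b-d$ and $\ell(b,a)=a-d$. So Lemma 2 contradicts (1).

(b) Suppose there is such an isotopy. Choose $T(a,b)$ disjoint from $X_f^\circ$ with $a\ne b$ and $a+b<m$. Choose $m'$ with $a+b<m'<m$, and put
$$d=m'-a-b,\qquad \ell=2x+y-m',\qquad K=\{\ell\le0\},\qquad V=\{\ell>0\}.$$
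Then $K\subset E_m\subset X_f^\circ$, so $T(a,b)\subset V$.

By (E), some $F\in\operatorname{Ham}(X_f^\circ)$ equals $\sigma$ on $K$. Extend $F$ to $\mathbb C^2$ by the identity and put $G=\sigma^{-1}F$. Then $G$ is the identity on $K$ and maps $T(a,b)$ onto $T(b,a)$.

For $\lambda\ge1$, the symplectomorphism $G^\lambda$ of $\mathbb C^2$ is the identity on $\lambda K\supset K$, so it preserves $V$. For large $\lambda$ it is the identity on $T(a,b)$. Applying (E) to the isotopy $G^\lambda$ gives an element of $\operatorname{Ham}(V)$ that maps $T(a,b)$ onto $T(b,a)$. Since $\ell(a,b)=a-d$ and $\ell(b,a)=b-d$, Lemma 2 again contradicts (1). ∎

## 5. The construction

All our embeddings come from one lemma. It pushes the meridian $\gamma$ into a small polar cap while keeping control of $t$.

**Lemma 4.** *Let $u(t)=t$ or $u(t)=2\min(t,1-t)$, and let $\delta>0$. There is a symplectomorphism $\psi$ of $\mathbb C^2$ with $r\circ\psi=r$ such that, whenever $r(z)\ge\delta$,*
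$$t(\psi z)\le u(t(z))+\delta,\qquad\text{and}\qquad t(\psi z)\le\delta\ \text{ if }[z]\in\gamma .$$

*Proof.* The coordinates $t$ and $\vartheta=\arg(z_2/z_1)/2\pi$ identify $\mathbb CP^1\setminus\gamma$ with the open unit square. On a sphere $\{r=\text{const}\}$, the form $\omega$ is the pullback of $r\,dt\wedge d\vartheta$ under the Hopf map. Give $\mathbb CP^1$ the area form $dt\wedge d\vartheta$, which is the Fubini–Study form of total area $1$.

Fix an integer $n\ge2$ with $2/n\le\delta$. For $1\le i\le n-1$, the sets
$$Q_i=\{u(t)>1-\tfrac{i+1}n\}\setminus\gamma$$
are increasing open rectangles of area $(i+1)/n$. Choose smooth closed discs $D_i\subset Q_i$ of area $i/n$, each contained in the interior of the next. Rounded rectangles will do.

The caps $C_i=\{t\ge1-i/n\}$ are nested discs with the same areas. Use (M) to move $D_{n-1}$ onto $C_{n-1}$. Then move the image of $D_{n-2}$ onto $C_{n-2}$ within the interior of $C_{n-1}$, and so on. This gives $h\in\operatorname{Ham}(\mathbb CP^1)$ with $h(D_i)=C_i$ for all $i$.

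Let $\xi\in\mathbb CP^1$. If $\xi\notin D_{n-1}$, and in particular if $\xi\in\gamma$, then $t(h\xi)<1/n\le\delta$. Otherwise let $i$ be least with $\xi\in D_i$. Then
$$t(h\xi)\le1-\tfrac{i-1}n<u(t(\xi))+\tfrac2n\le u(t(\xi))+\delta .$$

It remains to lift $h$. Let $H_\tau$ generate $h$. Let $\rho$ be a smooth function that vanishes near $0$ and satisfies $\rho(r)=r$ for $r\ge\delta$. The Hamiltonian $\rho(r)H_\tau([z])$ is smooth on $\mathbb C^2$. By (R), its flow preserves each sphere $\{r=\text{const}\}$, so the flow is complete. Also by (R), its time-one map $\psi$ satisfies $[\psi z]=h[z]$ when $r(z)\ge\delta$. ∎

## 6. Convex domains

Let $X$ be a convex toric domain. The set $\{(\pm x,\pm y):(x,y)\in\Omega\}$ is the unit ball of a norm, and $X=X_f$ with $1/f(t)=\|(1-t,t)\|$. Thus $1/f$ is convex. The symmetry of the norm gives $X\subset P(f(0),f(1))$.

**Theorem A.** *Let $X=X_f$ be a convex toric domain. Put $c=\max\{f(0),f(1)\}$ and $s=\max f$, and suppose that $\beta:=s/c>1$. Then there is a knotted embedding $X\to\alpha X^\circ$ for every $\alpha<\beta$ sufficiently close to $\beta$.*

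*Proof.* Exchanging coordinates if necessary, assume $f(1)=c$. Choose $t_0$ with $f(t_0)=s$. Since $1/f$ is convex, $f$ is nondecreasing on $[0,t_0]$ and $f>c$ on $[t_0,1)$. By uniform continuity, choose $0<\delta<\min f$ such that
$$f(t')<\beta f(t)\qquad\text{whenever }|t-t'|\le\delta .$$
Take $\psi$ from Lemma 4 with $u(t)=t$, and put $\phi=\psi^{-1}$. We claim that
$$\phi(X)\subset\beta X^\circ,\qquad A_\theta\phi(X)\subset Z(s)\quad\text{for }0\le\theta\le\pi/2.\tag{2}$$

Let $z\in\phi(X)$ and $r=r(z)$. If $r<\delta$ there is nothing to check. Otherwise put $t=t(z)$ and $t'=t(\psi z)$. Then $r\le f(t')\le s$ and $t'\le t+\delta$. If $[z]\in\gamma$, then $t'\le\delta$, and so
$$r\le f(t')<\beta f(0)\le s.\tag{3}$$

The first inclusion in (2) says that $r<\beta f(t)$. There are three cases.

- If $t\le t_0$, then either $t'\le t$, so that $f(t')\le f(t)$, or $|t'-t|\le\delta$. In both cases $r\le f(t')<\beta f(t)$.
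- If $t_0<t<1$, then $r\le s=\beta c<\beta f(t)$.
- If $t=1$, then $[z]\in\gamma$, and (3) gives $r<s=\beta f(1)$.

For the second inclusion, suppose $A_\theta z\notin Z(s)$. Since $r\le s$, we must have $r=s$, with $A_\theta z$ on the $z_1$-axis. Then $[z]=[\cos\theta:\sin\theta]\in\gamma$, contradicting (3). This proves (2).

By compactness, for every $\alpha\in(1,\beta)$ close enough to $\beta$ we have
$$\phi(X)\subset U:=\alpha X^\circ,\qquad A_\theta\phi(X)\subset Z(\alpha c)\quad\text{for }0\le\theta\le\pi/2 .$$
Since $X\subset P(c,c)$, both $U$ and $\sigma U$ lie in $Z(\alpha c)$.

Suppose that $\phi:X\to U$ is unknotted, and take $\chi$ from Lemma 1. As embeddings of $X^\circ$,
$$\chi\simeq\phi\simeq\sigma\phi\simeq\sigma\chi\quad\text{in }Z(\alpha c),$$
where the middle isotopy is $A_\theta\phi$. Precomposing with $\chi^{-1}$ gives an isotopy of embeddings $X^\circ\to Z(\alpha c)$ from the inclusion to $\sigma$. Since $\alpha c<s$, this contradicts Proposition 3(a). ∎

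## 7. Concave domains

The argument is dual to the previous one: we rotate in the source instead of the target.

**Theorem B.** *Let $X=X_f$ and $s=\min f$. Suppose that $X\supset\{\min(2x+y,\,x+2y)\le m\}$, where $\beta:=m/s>1$. Suppose also that*
$$f(t)<\beta f(t')\qquad\text{whenever }0\le t'\le2\min(t,1-t).\tag{4}$$
*Then there is a knotted embedding $X\to\alpha X^\circ$ for every $\alpha<\beta$ sufficiently close to $\beta$.*

*Proof.* Let $u(t)=2\min(t,1-t)$. By compactness, choose $0<\delta<s$ such that $f(t)<\beta f(t')$ for all $t,t'\in[0,1]$ with $t'\le u(t)+\delta$. Let $\phi$ be the map $\psi$ of Lemma 4. We claim that
$$\phi(X)\subset\beta X^\circ,\qquad\phi A_\theta(\overline{E_m})\subset\beta X^\circ\quad\text{for }0\le\theta\le\pi/2.\tag{5}$$

Again it suffices to consider points $z$ with $r=r(z)\ge\delta$. Put $t=t(z)$ and $t'=t(\phi z)$. We must show that $r<\beta f(t')$.

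- If $z\in X$, then $r\le f(t)<\beta f(t')$.
- If $z\in A_\theta(\overline{E_m})$ and $r<m$, then $r<\beta s\le\beta f(t')$.
- If $z\in A_\theta(\overline{E_m})$ and $r\ge m$, then $r=m$ and $A_\theta^{-1}z$ lies on the $z_2$-axis. So $[z]=[\sin\theta:\cos\theta]\in\gamma$, and $t'\le\delta$. Hence $r=m\le f(0)<\beta f(t')$.

This proves (5). By compactness, (5) remains true with $U:=\alpha X^\circ$ in place of $\beta X^\circ$, for every $\alpha\in(1,\beta)$ close enough to $\beta$.

Suppose that $\phi:X\to U$ is unknotted, and take $\Theta$ from Lemma 1. Both $E_m$ and $\sigma E_m$ lie in $X^\circ$. So, as embeddings of $E_m$,
$$\Theta\simeq\phi\simeq\phi\sigma\simeq\Theta\sigma\quad\text{in }U,$$
where the middle isotopy is $\phi A_\theta$. Postcomposing with $\Theta^{-1}$ gives an isotopy of embeddings $E_m\to U=X_{\alpha f}^\circ$ from the inclusion to $\sigma$. Since $\alpha s<m$, this contradicts Proposition 3(b). ∎

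## 8. Proof of the Main Theorem

**Cases (i), (iv), and (iii) with $p>2$.** These domains are convex, so by Theorem A we need only check that $\max f>\max\{f(0),f(1)\}$.

- In (i), $f(0)=f(1)=c$, and $\max f>c$ because $B^4(c)\subsetneq X$.
- In (iv), $\max f=a+b>\max\{a,b\}$.
- In (iii), put $q=p/2$. After rescaling, $X=\{x^q+y^q\le1\}$, so $f(t)=((1-t)^q+t^q)^{-1/q}$. For $q>1$ we have $f(1/2)=2^{1-1/q}>1=f(0)=f(1)$.

**Case (ii).** The complement of $\Omega$ in the quadrant is convex, so it meets each ray from the origin in a half-line. Hence $X=\{r\le f(t)\}$ for some function $f$, and the same convexity says that $1/f$ is concave. The hypothesis gives
$$\frac1c\le\frac1{f(t)}\le\frac{\min(2-t,\,1+t)}c,\qquad f\not\equiv c .$$
Thus $f$ is continuous on $[0,1]$ and $f(0)=f(1)=c$. By concavity of $1/f$, we have $f<c$ on $(0,1)$.

Apply Theorem B with $m=c$, so that $\beta=c/s>1$. To check (4), first let $0<t<1$. Then $f(t)<c=\beta s\le\beta f(t')$. If instead $t\in\{0,1\}$, then $t'=0$ and $f(t)=c<\beta f(0)$.

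**Case (iii) with $p<2$.** Now $f(t)=((1-t)^q+t^q)^{-1/q}$ with $0<q<1$. For $w>0$ put
$$M(w)=(1+w^{-k})^{-1/k},\qquad k=\frac q{1-q}.$$
The reverse Hölder inequality says that
$$x+wy\ge M(w)\,(x^q+y^q)^{1/q},\qquad\text{with equality if }w=(x/y)^{1-q}.\tag{6}$$
The function $M$ is strictly increasing. The ratio $M(2v)/M(v)$ is decreasing in $v$, since its $k$-th power is $(1+v^{-k})/(1+2^{-k}v^{-k})$.

We have $s=f(1/2)=M(1)$. Put $m=M(2)>s$. By (6) and symmetry, $X$ contains $\{\min(2x+y,\,x+2y)\le m\}$.

It remains to check (4). The function $f$ is symmetric about $1/2$ and decreasing on $[0,1/2]$. So $f(t)\le f(t'/2)$ for $t,t'$ as in (4), and it suffices to prove
$$f(t)<\beta f(2t)\qquad\text{for }0\le t\le1/2.$$
This is clear for $t=0$. For $t>0$, put $w=((1-t)/t)^{1-q}\ge1$ and $v=(1+w)/2\ge1$. By (6),
$$\frac{M(w)}{f(t)}=(1-t)+wt=(1-2t)+v\cdot2t\ge\frac{M(v)}{f(2t)} .$$
Since $w<2v$, it follows that
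$$\frac{f(t)}{f(2t)}\le\frac{M(w)}{M(v)}<\frac{M(2v)}{M(v)}\le\frac{M(2)}{M(1)}=\beta .$$
So Theorem B applies, and the proof is complete. ∎

## References

[AM] M. Abreu and L. Macarini, *Remarks on Lagrangian intersections in toric manifolds*, Trans. Amer. Math. Soc. 365 (2013), 3851–3875.

[B] J. Brendel, *Hamiltonian classification of toric fibres and symmetric probes*, arXiv:2302.00334.

[BMS] F. Schlenk, *Symplectically knotted cubes* (joint work with J. Brendel and G. Mikhalkin), talk at the Symplectic Geometry Zoominar, 2 July 2021.

[C1] Yu. Chekanov, *Lagrangian tori in a symplectic vector space and global symplectomorphisms*, Math. Z. 223 (1996), 547–559.

[C2] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998), 213–226.

[CS] Yu. Chekanov and F. Schlenk, *Lagrangian product tori in tame symplectic manifolds*, arXiv:1502.00180.

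[CG] D. Cristofaro-Gardiner, *Symplectic embeddings from concave toric domains into convex ones*, arXiv:1409.4378.

[D] G. Dimitroglou Rizell, *Bulky Hamiltonian isotopies of Lagrangian tori with applications*, arXiv:1903.01947.

[FHW] A. Floer, H. Hofer and K. Wysocki, *Applications of symplectic homology I*, Math. Z. 217 (1994), 577–606.

[GU] J. Gutt and M. Usher, *Symplectically knotted codimension-zero embeddings of domains in $\mathbb R^4$*, Duke Math. J. 168 (2019), 2299–2363. Numbering follows arXiv:1708.01574.

[HZ] R. Hind and J. Zhang, *Hamiltonian knottedness and lifting paths from the shape invariant*, arXiv:2105.04526.

[M] D. McDuff, *Symplectic embeddings of 4-dimensional ellipsoids*, J. Topol. 2 (2009), 1–22.

[MS] D. McDuff and D. Salamon, *Introduction to Symplectic Topology*, 3rd ed., Oxford University Press, 2017.

[S] F. Schlenk, *Embedding Problems in Symplectic Geometry*, de Gruyter, 2005.

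[T] L. Traynor, *Symplectic packing constructions*, J. Differential Geom. 42 (1995), 411–429.

[U] M. Usher, *Symplectic Banach–Mazur distances between subsets of $\mathbb C^n$*, arXiv:1811.00734.
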